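\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Comment on the Dynamic Scaling of Non-Euclidean Interfaces:\\ The KPZ Growth Exponent in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In a Comment \cite{Krug} on a Letter by Escudero \cite{Escudero}, Krug maintains that the geometry of a growing interface can change amplitudes and scaling functions, but not scaling exponents. His argument concerns a linear problem, the Edwards-Wilkinson equation on a growing circle \cite{Singha}, and further linear equations have since been treated \cite{CO19}. For the nonlinear Kardar-Parisi-Zhang (KPZ) class the principle rests on exact solvability in one dimension \cite{Exact}, and on simulations in two \cite{Sim,CO22}. I know of no proof for substrate dimension $d\ge2$, where the exponents themselves are unknown. The closest work that does without solvability is that of Basu, Sidoravicius and Sly \cite{BSS}, who prove concentration on the scale of the standard deviation for isotropic first passage percolation in the Euclidean plane.

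Here I prove the principle for the KPZ growth exponent in every dimension and at every noise strength, and I show where it breaks down. The substrate $M$ is either $\mathbb R^d$ or a closed smooth $d$-dimensional Riemannian manifold, enlarged by a factor $L(t)>0$. In comoving coordinates the equation reads
\begin{equation}
\label{kpz}
\partial_t h=\frac{\Delta h+|\nabla h|^2}{2L(t)^2}+\sum_{n\ge1}\eta_n(x)\,\delta(t-n),\qquad
\eta_n(x)=\int\varphi\big(L_n\,{\rm dist}(x,y)\big)\,\xi_n(dy).
\end{equation}
The function $L$ is linear between its values $L_n$ at integer times. The $\xi_n$ are independent white noises with intensity $L_n^d\,{\rm vol}$, and $\varphi\ge0$ is any nonzero Lipschitz function of compact support. Thus the noise has a fixed microscopic range and acts in kicks, as in \cite{BL}. The width $w(t)$ is the standard deviation of $h(x,t)$ at a given point, just after the kick at time $t$. Let $w_0(t)$ be the planar width, for which $M=\mathbb R^d$, $L=1$ and $h(\cdot,0)=0$. I will show that
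\begin{equation}
\label{main}
1+w(t)=[1+w_0(t)]\;t^{o(1)}\qquad(t\to\infty)
\end{equation}
in each of the following two situations.

(i) $M=\mathbb R^d$, $L=1$, and $e^{h(y,0)}dy$ is replaced by a deterministic measure $Z_0(dy)$. The only condition is that the probability measure $\nu(dy)\propto e^{-|y-x|^2/2t}Z_0(dy)$ satisfies $\int e^{|y-x|/t^A}\nu(dy)\le2$ for a fixed $A\ge0$. The estimate is uniform in $Z_0$.

(ii) $M$ is closed, $h(\cdot,0)$ is deterministic and bounded, and for some constants $c,C>0$ and all $n\ge1$
\begin{equation}
\label{L}
L_n\ge cn,\qquad |L_{n+1}-L_n|\le CL_n/n,\qquad |L_{n+1}-2L_n+L_{n-1}|\le CL_n/n^2 .
\end{equation}

Case (i) includes droplets, line seeds, all profiles of at most linear growth, and profiles that focus onto $x$ at time $t$. Case (ii) includes spheres of linearly growing radius, the setting of \cite{Escudero,Krug}. Neither case assumes that a growth exponent exists. The third result shows that the bound on the expansion rate in (\ref{L}) cannot be relaxed to a slower power law.

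(iii) Suppose that $w_0(t)=t^{\beta+o(1)}$ with $\beta>0$. Let $M$ be closed or $\mathbb R^d$, let $h(\cdot,0)=0$, and let $L_n=\exp[(n+t_0)^{1-a}]$ with $0<a<1$ and $t_0$ a sufficiently large constant. Then
\begin{equation}
\label{fast}
w(t)=t^{(1-a)/2+a\beta+o(1)} .
\end{equation}
This exponent exceeds $\beta$ whenever $\beta<1/2$.

To prove (\ref{main}) I will construct a function $S(t)\ge1$ from the planar problem alone, and show in both cases that
\begin{equation}
\label{goal}
t^{-o(1)}S(t)\le 1+w(t)\le C\,S(t)\ln^{3/2}t .
\end{equation}
This suffices, because $w_0$ is an instance of (i). In what follows $t$ is large, all times are integers, and $c,C$ are positive constants that may change from line to line. Noise averages are written $\langle\cdot\rangle$, standard deviations $\sigma(\cdot)$, and $L^p$ norms $\|\cdot\|_p$.

By the Cole-Hopf transformation, $e^{h(x,t)}$ is the average of $e^{H+h(X_0,0)}$ over paths with $X_t=x$, where $H=\sum_{k=1}^t\eta_k(X_k)$. The step from $X_k$ to $X_{k-1}$ is drawn from the heat kernel of $\Delta/2$ at time $1/(L_kL_{k-1})$. I call $F=\ln\int e^Hd\mu$ the free energy of a finite measure $\mu$ on paths, and write
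\[
\Lambda_qF=q^{-1}\ln\langle e^{qF}\rangle,\qquad \Lambda_0F=\langle F\rangle .
\]
The quantity $\Lambda_qF$ is nondecreasing in $q$. For a probability measure on paths of $u$ steps, Jensen's inequality gives $\langle F\rangle\ge0$ and $-Cu\le\Lambda_{-1}F\le\Lambda_1F\le Cu$.

Free energies and their maxima are convex functions of Gaussian variables, and I use two known properties of such functions. By Ehrhard's inequality \cite{Ehrhard}, $F$ has the law of $\psi(g)$, with $g$ standard normal and $\psi$ convex and nondecreasing. By Chen's theorem \cite{Chen}, recently applied to polymers in \cite{LX}, $\Lambda_qF$ is convex in $q\in\mathbb R$. Both statements extend to white noise by conditioning on finitely many modes and taking the limit. The slope of $\Lambda_qF$ at $q=0$ is $\sigma(F)^2/2$, so for $q,z>0$
\begin{equation}
\label{conv}
\sigma(F)^2\le\frac2q\big(\Lambda_qF-\langle F\rangle\big),\qquad
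\Lambda_{-q}F\ge2\langle F\rangle-\Lambda_qF,\qquad
\mathbb P\big(F\le\langle F\rangle-z\big)\le e^{-z^2/2\sigma(F)^2}.
\end{equation}

The proof needs three general tools. The first says that optimizing over polynomially many alternatives cannot reduce a fluctuation exponent. If $F_{\max}$ is the maximum of $N\ge2$ free energies $F_i$, then
\begin{equation}
\label{max}
\min_i\sigma(F_i)\le e^{C\sqrt{\ln N}}\,\sigma(F_{\max}) .
\end{equation}
For linear functions of the noise sharper bounds are known \cite{CCK}. To prove (\ref{max}), let $\psi$ represent $F_{\max}$ and let $\psi_I\le\psi$ represent $\max_{i\in I}F_i$. Put $\sigma=\sigma(F_{\max})$ and $\gamma_I=\psi(0)-\psi_I(0)$, and note that $\|F_{\max}-\psi(0)\|_2\le\sqrt2\,\sigma$. Split $I$ into $k\ge2$ parts, and define $g_0$ by $\mathbb P(g\ge g_0)=1/(2k)$. For some part $I'$ the maximum over $I'$ reaches $\psi_I(0)$ with probability at least $1/(2k)$, so $\psi_{I'}(g_0)\ge\psi_I(0)$. Since $\mathbb P(g\ge2g_0)\ge ck^{-5}$, Chebyshev's inequality gives $\psi_{I'}(2g_0)\le\psi(0)+Ck^3\sigma$. By convexity $\psi_{I'}(0)\ge2\psi_{I'}(g_0)-\psi_{I'}(2g_0)$, and therefore
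\[
\gamma_{I'}\le2\gamma_I+Ck^3\sigma .
\]
Take $k=\lceil e^{\sqrt{\ln N}}\rceil$ and parts of nearly equal size. After at most $\sqrt{\ln N}+1$ splittings we reach a single index $i$ with $\gamma_i\le e^{C\sqrt{\ln N}}\sigma$. Finally, $\psi_i(g)$ lies below $\psi(g)$ and above $\psi_i(0)-|g|[\psi_i(1)-\psi_i(0)]$, where $\psi_i(1)-\psi_i(0)\le\gamma_i+C\sigma$. This proves (\ref{max}).

The second tool controls a change $D$ of the path energy. Write $\Phi(U)=\ln\int e^Ud\mu$. By H\"older's inequality, $\Phi(H+sD)$ and $\Lambda_q\Phi(H+sD)$ are convex in $s$ for $q\ge0$. In particular, for $0<\epsilon\le1$,
\begin{equation}
\label{onesided}
\Lambda_q\Phi(H+D)\le(1-\epsilon)\Lambda_q\Phi(H)+\epsilon\Lambda_q\Phi(H+D/\epsilon).
\end{equation}
Suppose that $\mu$ is a probability measure, and that the averages of $e^{-H}$ and $e^{H\pm D/\epsilon}$ over $\mu$ and the noise are at most $e^K$, with $K\ge1$. Comparing $s=1$ with $s=0$ and $s=\pm1/\epsilon$ then gives, for $0\le q\le1$,
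\begin{equation}
\label{pert}
\|\Phi(H+D)-\Phi(H)\|_2+|\Lambda_q\Phi(H+D)-\Lambda_q\Phi(H)|\le C\epsilon K .
\end{equation}

The third tool allows paths to be discarded. Let $\mu$ be a probability measure on paths of at most $t$ steps. Split it into a kept part of mass at least $1/2$ and the rest, with free energies $F_{\rm in}$ and $F_{\rm out}$. For any $0<q\le1$,
\begin{equation}
\label{discard}
\Lambda_qF_{\rm out}\le\Lambda_{-q}F-20q^{-1}\ln t\quad\Longrightarrow\quad\|F-F_{\rm in}\|_2\le C .
\end{equation}
Indeed, the Cauchy-Schwarz inequality gives $\langle e^{q(F_{\rm out}-F)/2}\rangle\le t^{-10}$. Hence $0\le F-F_{\rm in}\le\ln2$ outside an event of probability $2t^{-10}$, and that event is negligible because $\|F-F_{\rm in}\|_4\le Ct$.

I now turn to the static plane. A Gaussian bridge from $(m,x)$ to $(n,y)$ is the sum of its chord and a bridge $b$ from $0$ to $0$. Let $G_{mn}(x,y)$ be its free energy. The $\eta_k$ are independent and stationary, so the law of the field $G_{mn}$ is invariant under separate translations of $x$ and $y$. Write $G(u)=G_{0u}(0,0)$ and $f_q(u)=\Lambda_qG(u)$ for $0\le q\le1$.

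Consider paths of $u$ steps that are cut at times $n_0<\dots<n_J$, including both ends. Suppose that they consist of independent bridges, and that the cut positions are distributed according to a finite measure $\pi$. If $\pi$ is a probability measure, the concavity of $z^q$ and $\ln z$ gives
\begin{equation}
\label{jensen}
\Lambda_qF\ge\sum_jf_q(n_j-n_{j-1}).
\end{equation}
Thus $f_q$ is superadditive, and $\lambda_q=\lim f_q(u)/u=\sup f_q(u)/u$ exists. It is nonnegative, bounded, nondecreasing and convex in $q$.

For a bound in the other direction, round the cut positions down to the lattice $\ell\mathbb Z^d$ and keep the bridges $b$. Unless stated otherwise, $\ell=1/t$. Rounding changes $H$ by a Gaussian of variance at most $C\ell^2u$. So $F$ differs by at most $C\ell u$, in both senses of (\ref{pert}), from
\begin{equation}
\label{round}
F'=\ln\sum_{\bf y}\pi({\bf y})\exp\sum_jG_{n_{j-1}n_j}(y_{j-1},y_j),
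\end{equation}
where $\pi({\bf y})$ is the mass rounded to ${\bf y}$. Since $(\sum z_i)^q\le\sum z_i^q$, we obtain the fractional moment bound \cite{CV}
\begin{equation}
\label{cut}
\Lambda_qF\le u\lambda_q+q^{-1}\ln\sum_{\bf y}\pi({\bf y})^q+C\ell u\qquad(0<q\le1).
\end{equation}

The entropy term can be reduced by grouping lattice points into cubes of integer side $\rho$, with $1/\ell$ an integer. Let $B$ be the maximum of $G_{0u}(x,y)$ over the lattice points of two such cubes. Its law does not depend on the cubes. To bound $B$ I extend the paths at both ends, as is done in last passage percolation \cite{Slow}. Take $1\le v\le u\le1/\ell$ and cut the bridge defining $G(u+2v)$ at times $v$ and $u+v$. In (\ref{round}), keep only the term for which the middle piece attains its maximum over $x,y\in[0,\rho)^d$. This gives
\begin{equation}
\label{back}
G'(u+2v)\ge B+G_1+G_2-C\rho^2/v-C\ln(2/\ell),
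\end{equation}
where $G'$ is the rounded free energy, and $G_1,G_2$ are copies of $G(v)$, independent of each other and of $B$.

Next cut a free walk of $Ju$ steps at the multiples of $u$, and bound each $G$ in (\ref{round}) by the $B$ of its two cubes. Choose $\rho=\lceil\sqrt{v/q}\,\rceil$ and $\ell=1/u$. The $q$th powers of the probabilities of stepping into the various cubes sum to at most $(Cu/v)^{d/2}$, even if each is maximized over the starting point in a given cube. With (\ref{jensen}) it follows that $f_q(Ju)\le J[\Lambda_qB+Cq^{-1}\ln(2u/v)]$. Letting $J\to\infty$ and using (\ref{back}) we find
\begin{equation}
\label{key}
u\lambda_q\le f_q(u+2v)-2f_0(v)+Cq^{-1}\ln(2u/v)+C\ln2u .
\end{equation}

The scale in (\ref{goal}) can now be defined, in the spirit of replica scaling arguments \cite{Zhang}, by
\begin{equation}
\label{S}
S(u)=\min_{0<q\le1}\big[u(\lambda_q-\lambda_0)+1/q\big].
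\end{equation}
Let $q_u$ be a minimizer, so that $1/q_u\le S(u)$. Replacing $q$ by $q/\sqrt k$ and using convexity shows that $S(u)\le S(ku)\le\sqrt k\,S(u)$ for $k\ge1$. In particular $1\le S(u)\le C\sqrt u$. For $v=1$, Eq.~(\ref{key}) yields $f_q(u)\ge u\lambda_q-Cq^{-1}\ln2u$ for all $u\ge1$. Inserting this into the convexity inequality $f_0\ge2f_{q/2}-f_q$ at $q=q_u$ gives
\begin{equation}
\label{mean}
u\lambda_0-CS(u)\ln2u\le f_0(u)\le u\lambda_0,\qquad f_{q_u}(u)\le u\lambda_0+S(u).
\end{equation}

The lower bounds require one time at which $S$ is matched by an actual width. Fix a small $\delta>0$, on which constants may depend. It suffices to show that $1+w(t)\ge t^{-4\delta}S(t)$ for large $t$, so I may assume $S(t)\ge t^{4\delta}$. I claim that
\begin{equation}
\label{good}
\sigma\big(G(u_*)\big)\ge t^{-3\delta-o(1)}S(t)\quad\mbox{for some }u_*\le3t^{1-4\delta}.
\end{equation}
Let $u$ maximize $S(u)/u^\delta$ over $1\le u\le t^{1-4\delta}$; record scales of this kind are also used in \cite{BSS}. Then $S(u)\ge ct^{-3\delta}S(t)$, hence $u\ge ct^{2\delta}$, and $S(v)\le(v/u)^\delta S(u)$ for all $v\le u$. Put
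\[
v=\lfloor u(\ln t)^{-2/\delta}\rfloor,\qquad u_*=u+2v,\qquad Y=G(u_*)-u_*\lambda_0,\qquad \omega=(\ln\ln t)^2,\qquad q=\omega/S(u).
\]
By (\ref{S}) we have $qu(\lambda_q-\lambda_0)\ge\omega-1$. Then (\ref{key}), together with (\ref{mean}) at time $v$, gives
\[
\ln\langle e^{qY}\rangle\ge\omega-1-CqS(v)\ln t-C\ln\ln t\ge2 .
\]
For $v'=\lfloor u(2\omega)^{-1/\delta}\rfloor$ we have $2q\le1/S(v')\le q_{v'}$, so that
\[
\ln\langle e^{2qY}\rangle\le2qu_*S(v')/v'\le u_*/v'=o(\ln t).
\]
By the Paley-Zygmund inequality, $qY\ge1$ with probability at least $t^{-o(1)}$. Since $\langle Y\rangle\le0$, Eq.~(\ref{good}) follows.

Case (i) is now short. Up to a nonrandom constant, $h(x,t)$ equals $F=\ln\int e^{G_{0t}(y,x)}\nu(dy)$. For $q=q_t$ the condition on $\nu$ bounds the sum in (\ref{cut}) by $t^C$. By (\ref{jensen}), (\ref{cut}) and (\ref{mean}), both $\langle F\rangle$ and $\Lambda_qF$ lie within $CS(t)\ln t$ of $t\lambda_0$. Hence $w^2\le CS(t)^2\ln t$ by (\ref{conv}).

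For the lower bound, cut at the times $0$, $u_*$ and $t$. Paths with a cut position farther than $t^{A+3}$ from $x$ have probability at most $e^{-t^2}$, and can be discarded by (\ref{discard}) with $q=1$. The remaining sum (\ref{round}) has $N\le t^C$ terms, so $F'$ is within $\ln N$ of the largest of their logarithms. Each logarithm is a copy of $G(u_*)$ plus an independent variable. Thus (\ref{max}) gives
\[
w\ge e^{-C\sqrt{\ln t}}\sigma(G(u_*))-C\ln t ,
\]
and (\ref{good}) completes the proof of (\ref{goal}) in case (i).

To treat curved substrates, the paths must be confined. In the plane, take either a bridge $b$ of $u\le t$ steps or a free walk of $u\le t$ steps with any starting distribution in the unit ball. Let $F_r$ be the free energy of the paths that reach distance $r\ge0$ from the origin. Summing over the time at which this happens, cutting there, and inserting Gaussian tail bounds into (\ref{cut}) yields
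\begin{equation}
\label{tube}
\Lambda_qF_r\le u\lambda_q+Cq^{-1}\ln t-cr^2/u\qquad(1/t\le q\le1).
\end{equation}
Take $q=q_u$ and use (\ref{conv}), (\ref{discard}) and (\ref{mean}). For a suitable constant $C_1$, this shows that
\begin{equation}
\label{restrict}
\mbox{restricting to $\max|b_k|\le r$ changes $G(u)$ by at most $C$ in $L^2$, if } r^2\ge C_1uS(u)\ln t .
\end{equation}

In case (ii) I may set $h(\cdot,0)=0$, since a bounded initial profile shifts $h$ by a bounded amount. Consider a block of times $m\le k\le n\le t$ with $m\ge\ln^3t$ and $u=n-m\le\kappa m$, where $\kappa$ is a small constant. Let $\theta_k$ be the normal coordinates of $X_k$ about a point $o\in M$, and put $y_k=L_k\theta_k$. Expanding the squares gives
\begin{equation}
\label{lens}
\sum_{k=m+1}^nL_kL_{k-1}|\theta_k-\theta_{k-1}|^2=\sum_{k=m+1}^n|y_k-y_{k-1}|^2+\sum_{k=m}^nV_k|y_k|^2 .
\end{equation}
Here $V_k=(L_{k+1}-2L_k+L_{k-1})/L_k$ for $m<k<n$, while $V_m=L_{m+1}/L_m-1$ and $V_n=L_{n-1}/L_n-1$. Expansion therefore acts as a harmonic potential, as in the continuum change of variables of \cite{BLR}.

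Suppose that $\max|y_k|\le r$, where $1\le r\le c_0m$ and $c_0$ is small. By (\ref{L}) the potential is $O(r^2/m)$, and the Jacobian $(L_n/L_m)^{d/2}$ is bounded above and below. Curvature changes distances and volumes in the chart by a factor $1+O(r^2/m^2)$. The heat kernel between nearby points at time $s\le1$ is $(2\pi s)^{-d/2}e^{-{\rm dist}^2/2s}[1+O(s+{\rm dist}^2)]$ \cite{Hsu}. In the chart, $\xi_k$ is a flat white noise times the square root of the volume density. As $\varphi$ is Lipschitz, $\eta_k$ differs from a planar noise by a Gaussian field of variance $O(r^4/m^4)$. The weight of the path is therefore its weight in the static plane multiplied by
\begin{equation}
\label{weight}
\exp\big[\epsilon(D_1+D_2)+O(1+r^2/m)\big],\qquad \epsilon=C_2r^2/m^2\le1/2 .
\end{equation}
Here $D_1$ is linear in the noise with variance at most $Cu$. The term $D_2$ is independent of the noise, and $|D_2|\le\frac14\sum|y_k-y_{k-1}|^2$ once $C_2$ is large enough. None of the constants so far depends on $\kappa\le1$.

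The first consequence is that (\ref{tube}) remains true on $M$, with other constants, for $r\le c_0m$ and any starting distribution in $|y_n|\le1$. To see this, sort the paths into $O(\ln t)$ dyadic shells according to $\max|y_k|$. For a shell of radius $\bar r$, Eqs.~(\ref{onesided}), (\ref{tube}) and (\ref{weight}) give the bound
\[
u\lambda_q+Cq^{-1}\ln t-c\bar r^2/u+C\bar r^2/m .
\]
For small $\kappa$ the last term is absorbed by the one before it. Brownian motion on $M$ leaves a small ball of radius $\varrho$ within time $s$ with probability at most $Ce^{-c\varrho^2/s}$. Hence the paths that leave $|y|\le c_0m$ have $\Lambda_1\le Cu-cm^2/u$, which also obeys the bound for small $\kappa$.

The second consequence is a comparison of fluctuations. Let $X_n=o$ and $C_1uS(u)\ln t\le r^2\le um$. Call a path regular if $|y_m|\le r$ and it stays within $r$ of its chord. Let $F_Q$ be the free energy of the regular paths ending in a lattice cell $Q$, weighted by a fixed continuous function $\chi(y_m)>0$. With $p_u$ the planar heat kernel,
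\begin{equation}
\label{local}
\Big\|F_Q-\ln\int_{Q,\,|y|\le r}\chi\,p_u-G_Q\Big\|_2\le C(1+r^2/m),
\end{equation}
where $G_Q$ is a copy of $G(u)$. Indeed, $\sum|y_k-y_{k-1}|^2=|y_m|^2/u+\sum|b_k-b_{k-1}|^2$, so (\ref{pert}) applies to (\ref{weight}) with $K=C(u+r^2/u)$, and $\epsilon K\le Cr^2/m$. Rounding the endpoint and removing the restriction by (\ref{restrict}) cost a further constant.

These two facts control the free energy of a block for an arbitrary starting distribution on $M$. By (\ref{L}), the enlarged manifold is covered by $t^C$ unit balls. So (\ref{tube}) with $r=0$ gives $\Lambda_qF\le u\lambda_q+Cq^{-1}\ln t$. Applying Jensen's inequality to the starting point, and (\ref{local}) to the cell at the origin with the smallest allowed $r$, gives $\langle F\rangle\ge u\lambda_0-CS(u)\ln t$.

Any interval $[0,n]$ with $n\le t$ splits into $O(\ln t)$ blocks and an initial piece of at most $2\ln^3t$ steps. Its free energy is the sum of the block free energies, where each block starts from the endpoint distribution produced by the later blocks. That distribution is independent of the noise in the block. Successive conditioning therefore shows that, for $q=q_t$ and any starting distribution at time $n$,
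\begin{equation}
\label{global}
n\lambda_0-CS(t)\ln^3t\le\langle F\rangle\le\Lambda_qF\le n\lambda_0+CS(t)\ln^3t .
\end{equation}
With (\ref{conv}) this proves the upper bound in (\ref{goal}).

For the lower bound take the last block, with $o=x$, $n=t$, $u=u_*$ and $r^2=u_*S(t)\ln^4t$. A path that is not regular in this block reaches distance $r/2$. By (\ref{tube}) for the block and (\ref{global}) for the earlier times, such paths have
\[
\Lambda_qF_{\rm out}\le t\lambda_0+CS(t)\ln^3t-cS(t)\ln^4t .
\]
By (\ref{conv}), (\ref{discard}) and (\ref{global}) they can be discarded. Now condition on the noise up to time $m$, and put $\chi=e^{h(\cdot,m)}$. What remains is within $C\ln t$ of the maximum of at most $t^C$ free energies $F_Q$. By (\ref{local}), each has conditional standard deviation at least $\sigma(G(u_*))-Ct^{-4\delta}S(t)\ln^4t$, and by (\ref{good}) the subtracted term is negligible. We apply (\ref{max}) conditionally and use that a variance is at least the mean conditional variance. This gives $w\ge t^{-3\delta-o(1)}S(t)$ and completes case (ii).

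It remains to prove (iii). I first reduce it to $M=\mathbb R^d$. Let $k_0=\lceil(100\ln t)^{1/(1-a)}\rceil$, so that $L_k\ge t^{100}$ for $k\ge k_0$. Deleting the first $k_0$ kicks changes $h$ by $O(k_0)$ in $L^2$, as one sees by conditioning on the other kicks. Paths with $|y_k|>t^2$ for some $k\ge k_0$ have probability at most $e^{-t^2}$ and can be discarded. For the other paths the relative curvature corrections are $O(t^{-196})$, and by (\ref{pert}) they change $h$ by $O(1)$. So all choices of $M$ give the same width up to $O(k_0)$.

On $\mathbb R^d$, Eq.~(\ref{lens}) shows that $h(0,t)$ equals, up to a constant, the free energy $F$ of a planar walk from $y_t=0$ with the extra weight $\exp(-\frac12\sum_{k<t}V_k|y_k|^2)$. Here $V_k$ lies between two positive multiples of $(k+1)^{-2a}$. By (\ref{goal}), both $S(u)$ and $\sigma(G(u))$ equal $u^{\beta+o(1)}$, and $\beta\le1/2$. Put $\tau=\lceil t^a\rceil$.

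Dropping the potential and using (\ref{tube}) with $r=0$ bounds $\Lambda_{q_\tau}F$ from above. To bound the mean from below, divide time into $O(t/\tau)$ blocks, where the block beginning at $k$ has $\lceil(k+1)^a\rceil$ steps and the last one may be shorter. Confine the cut positions to the unit ball, and the bridges as in (\ref{restrict}) with the smallest allowed $r$. The confinement and the potential cost at most $CS(\tau)\ln t$ per block. Jensen's inequality and (\ref{mean}) then give
\begin{equation}
\label{fastmean}
t\lambda_0-C(t/\tau)S(\tau)\ln t\le\langle F\rangle\le\Lambda_{q_\tau}F\le t\lambda_0+C(t/\tau)S(\tau)\ln t .
\end{equation}
By (\ref{conv}), $\sigma(F)^2\le t\,\tau^{2\beta-1+o(1)}$, which is the upper bound in (\ref{fast}).

For the lower bound I construct a sufficiently likely event on which $F$ is far below its mean, following the barrier constructions of last passage percolation \cite{GH}. Fix a small $\delta>0$ and put
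\[
u=\lfloor\tau^{1-\delta}\rfloor,\qquad v=\lfloor\tau^{1-2\delta}\rfloor,\qquad \rho=\lceil\sqrt{vS(v)}\,\rceil,\qquad R^2=\tau^{1+\beta+4\delta}.
\]
The centered variable $\bar G=G(u+2v)-f_0(u+2v)$ has $\|\bar G\|_4\le CS(u)\ln t$, by (\ref{conv}) and (\ref{mean}). Hence $\|\bar G\|_1\ge\|\bar G\|_2^3/\|\bar G\|_4^2\ge u^{\beta-o(1)}$. Equations (\ref{back}) and (\ref{mean}) then give
\[
\big\langle(u\lambda_0-B)_+\big\rangle\ge\tfrac12\|\bar G\|_1-CS(v)\ln t\ge u^{\beta-o(1)},
\]
where $\beta>0$ was used. Since $B$ is at least a copy of $G(u)$, we also have $\|(u\lambda_0-B)_+\|_2\le u^{\beta+o(1)}$. By the Paley-Zygmund inequality there is a number $z=u^{\beta+o(1)}$ with $\mathbb P(B\le u\lambda_0-z)\ge1/t$.

Divide $[0,t]$ into blocks of $u$ steps and one shorter remainder. Let $\mathcal A$ be the event that $B\le u\lambda_0-z$ in every full block, for all pairs of cubes that meet the ball of radius $R$. There are at most $\tau^{7d\delta+o(1)}$ pairs per block. The noise has nonnegative covariance, so by Pitt's theorem \cite{Pitt} any two increasing functions of it are nonnegatively correlated. Consequently
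\begin{equation}
\label{PA}
\mathbb P(\mathcal A)\ge\exp\big[-(t/u)\,\tau^{8d\delta}\big].
\end{equation}
Given $\mathcal A$, the blocks remain independent, and the mean of an increasing function of the noise can only decrease.

Round the cut positions in $H$ to obtain $F'$, with $\|F-F'\|_2\le C$, and take $q=q_v$. On $\mathcal A$, a full block whose rounded endpoints both lie within radius $R$ contributes at most $u\lambda_0-z$. Suppose instead that one endpoint lies outside. Then either $\max|b_k|\ge R/4$, or the path spends a fixed fraction of the block beyond radius $R/5$, where the potential costs $cuR^2/\tau^2$. By (\ref{tube}), the conditional $\Lambda_q$ of such a block is at most
\[
u\lambda_0+(u/v)S(v)+CS(v)\ln t-cuR^2/\tau^2\le u\lambda_0-z ,
\]
because $uR^2/\tau^2=\tau^{\beta+3\delta+o(1)}$ dominates the other corrections.

Now sum over cut positions as in (\ref{cut}). The entropy adds $CS(v)\ln t=o(z)$ per block. The remainder block exceeds its share of $t\lambda_0$ by at most $(u/v)S(v)$, which is $o(tz/u)$ for small $\delta$. Given $\mathcal A$, we therefore have $\Lambda_qF'\le t\lambda_0-tz/(2u)$. The deficit $tz/u=(t/\tau)\,\tau^{\beta+\delta(1-\beta)+o(1)}$ is much larger than the error in (\ref{fastmean}). By Markov's inequality, $F'\le\langle F'\rangle-tz/(4u)$ with probability at least $\mathbb P(\mathcal A)/2$. The last inequality in (\ref{conv}) and (\ref{PA}) give
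\[
\sigma(F')^2\ge c\,(t/u)\,z^2\,\tau^{-8d\delta}\ge t\,\tau^{2\beta-1-9d\delta}.
\]
Letting $\delta\to0$ proves (\ref{fast}).

The robustness asserted in \cite{Krug} thus holds for the nonlinear equation (\ref{kpz}) in every dimension. Neither the initial shape nor the curvature of a ballistically expanding substrate affects the growth exponent. It changes under stretched exponential expansion, where the variance is that of $t^{1-a}$ independent planar contributions of duration $t^a$. The argument does not determine $\beta$, and it does not cover noise that is white in time or substrates that grow sublinearly, for which simulations are available \cite{CO22}. The factor $t^{o(1)}$ in (\ref{main}) leaves room for the geometry-dependent amplitudes and distributions found in \cite{Exact,Sim}.

\begin{thebibliography}{99}

\bibitem{Krug} J. Krug, Phys. Rev. Lett. {\bf 102}, 139601 (2009); arXiv:0810.4791.

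\bibitem{Escudero} C. Escudero, Phys. Rev. Lett. {\bf 100}, 116101 (2008).

\bibitem{Singha} S. B. Singha, J. Stat. Mech. P08006 (2005).

\bibitem{CO19} I. S. S. Carrasco and T. J. Oliveira, arXiv:1908.10892.

\bibitem{Exact} M. Pr\"ahofer and H. Spohn, Phys. Rev. Lett. {\bf 84}, 4882 (2000); I. Corwin and P. Ghosal, Electron. J. Probab. {\bf 25}, 66 (2020).

\bibitem{Sim} T. Halpin-Healy, Phys. Rev. Lett. {\bf 109}, 170602 (2012); T. J. Oliveira, S. G. Alves and S. C. Ferreira, arXiv:1302.3750; I. S. S. Carrasco, K. A. Takeuchi, S. C. Ferreira and T. J. Oliveira, arXiv:1409.2036.

\bibitem{CO22} I. S. S. Carrasco and T. J. Oliveira, arXiv:1810.11292 and arXiv:2206.10282.

\bibitem{BSS} R. Basu, V. Sidoravicius and A. Sly, arXiv:2312.14143.

\bibitem{BL} Y. Bakhtin and L. Li, Commun. Pure Appl. Math. {\bf 72}, 536 (2019).

\bibitem{Ehrhard} A. Ehrhard, Math. Scand. {\bf 53}, 281 (1983). For the form used here and its use in deviation bounds see G. Paouris and P. Valettas, arXiv:1611.01723; P. Valettas, arXiv:1706.09446.

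\bibitem{Chen} W.-K. Chen, arXiv:2311.08351, Theorems 1--3. For $q>0$ see also A. Auffinger and W.-K. Chen, Commun. Math. Phys. {\bf 335}, 1429 (2015).

\bibitem{LX} Z. Liu and Z. Xie, arXiv:2609.12820.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato, arXiv:1301.4807.

\bibitem{CV} F. Comets and V. Vargas, ALEA {\bf 2}, 267 (2006); H. Lacoin, Commun. Math. Phys. {\bf 294}, 471 (2010).

\bibitem{Slow} R. Basu, V. Sidoravicius and A. Sly, arXiv:1408.3464.

\bibitem{Zhang} Y.-C. Zhang, Phys. Rev. B {\bf 42}, 4897 (1990).

\bibitem{BLR} G. Barraquand, P. Le Doussal and A. Rosso, arXiv:1909.11557.

\bibitem{Hsu} E. P. Hsu, {\it Stochastic Analysis on Manifolds} (American Mathematical Society, 2002), Chap. 5.

\bibitem{GH} S. Ganguly and M. Hegde, Probab. Theory Relat. Fields {\bf 186}, 221 (2023).

\bibitem{Pitt} L. D. Pitt, Ann. Probab. {\bf 10}, 496 (1982).

\end{thebibliography}

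\end{document}
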